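\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}

\newcommand{\ud}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rem}{\noindent \textbf{Remark. }}
\newcommand{\rems}{\noindent \textbf{Remarks. }}
\newcommand{\proof}{\noindent \textbf{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\def\Exp{{\mathbb{E}}}
\def\Pr{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Sph{\mathbb{S}^{d-1}}
\def\L{{\mathcal{L}}}
\def\SS{\mathcal{S}}
\def\W{\mathcal{W}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\H{{\mathcal{H}}}
\def\PP{{\mathcal{P}}}
\def\eps{{\varepsilon}}
\def\1{{\bf 1}}
\def\0{{\bf 0}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
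\def\bz{{\bf z}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\ba{{\bf a}}
\def\be{{\bf e}}
\def\re{\mathrm{e}}
\def\I{{\bf I}}
\def\M{{\bf M}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Optimal tail exponents for exit times from cones for non-homogeneous random walks with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exit time $\tau$ from a cone for a Markov chain on $\Z^d$, $d\geq2$, whose mean drift at $\bx$ is $O(\|\bx\|^{-1})$. Neither the rescaled drift nor the covariance is assumed to converge. Under weak isotropy and a second-moment bound, we show that for every cone that is not dense the tail of $\tau$ lies between two powers. MacPhee, Menshikov and Wade obtained polynomial behaviour for bounded jumps in planar wedges of half-angle $\alpha<\pi/2$, and left $\alpha\geq\pi/2$ open. We then find the best possible powers: given asymptotic constraints on the drift and covariance, they are half the degrees $p_-\leq p_+$ of the positive homogeneous solutions of two Bellman equations in the cone. For bounded jumps we classify the possible tails on the logarithmic scale. Up to $o(u)$, the functions $u\mapsto-\log\Pr[\tau>\re^u]$ that occur are exactly those with slopes in $[p_-/2,p_+/2]$. For asymptotically isotropic walks in the plane we compute $p_\pm$ for all $\alpha\in(0,\pi]$, which gives the sharp form of Spitzer's theorem under critical drift. In particular, moments of arbitrarily small order can be infinite, which answers a second question of the same authors.
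\end{abstract}

\section{Introduction}
\label{intro}

In this paper a random walk is a time-homogeneous Markov chain on a subset of $\Z^d$, $d\geq2$, whose jump law may vary from site to site. We ask how long such a walk can remain in a cone. For planar Brownian motion in a wedge of half-angle $\alpha$, Spitzer \cite{spitzer} showed that the exit time has a finite moment of order $s$ precisely when $s<\pi/(4\alpha)$. For a non-homogeneous walk the answer depends on the mean drift $\mu(\bx)$ at the site $\bx$, and the order $\|\bx\|^{-1}$ is \emph{critical}, because a drift of this size is preserved by diffusive scaling.

MacPhee, Menshikov and Wade \cite{mmw1} proved that a weakly isotropic walk with bounded second moments and $\|\mu(\bx)\|=O(\|\bx\|^{-1})$ leaves every circular cone almost surely. In \cite{mmw2} they turned to the moments of the exit time, for planar walks with bounded jumps. They showed that for $\alpha<\pi/2$ some moments are finite and others infinite \cite[Theorem 2.2]{mmw2}, and that a strong enough critical drift makes any given moment of order above $1/2$ infinite \cite[Theorem 2.3]{mmw2}. They also showed that Spitzer's threshold persists when the drift is $o(\|\bx\|^{-1})$ and the covariance is asymptotically isotropic \cite[Theorem 2.4]{mmw2}. They asked whether the first result holds for $\alpha\geq\pi/2$, and whether moments of order below $1/2$ can be infinite. They also suggested that a moment condition should suffice in place of bounded jumps.

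We address all three points, and then determine which tails can occur. First, the tail is polynomial in every dimension and in every cone that is not dense, with only second moments assumed. Second, we identify the optimal exponents in terms of the asymptotic range of the drift and covariance. Third, for bounded jumps, we show that these exponents govern the decay of the tail between any two times, and that on the logarithmic scale there is no other restriction.

We briefly review related work. Brownian motion in cones of higher dimension was treated in \cite{burkh,dante}. For sums of independent, identically distributed vectors, moments of exit times were studied by McConnell \cite{mcc}, and exact tail asymptotics are due to Denisov and Wachtel \cite{dw1,dw2}. Varopoulos \cite{var1} estimated the tail for certain non-homogeneous walks with zero drift. Denisov and Zhang \cite{dz} obtained exact asymptotics for Markov chains with zero drift and identity covariance, and constructed a harmonic function when these conditions hold up to suitably small errors. For centred, uniformly elliptic walks of finite range, see \cite{bms,ms}. None of these papers covers the critical regime. Closest in method is the work of Armstrong and Zeitouni \cite{az}, who used self-similar solutions of fully nonlinear parabolic equations to find the extremal probability that a controlled martingale lies in a given ball at a late time.

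Our proofs use Lyapunov functions, in the tradition of \cite{aim,mpw}. The polynomial bounds come from two explicit functions. The optimal bounds come from homogeneous solutions of Bellman equations in cones. Such solutions were found by Miller \cite{miller} for Pucci's operators in circular cones, and by Armstrong, Sirakov and Smart \cite{ass} for general operators in smooth cones; Leoni \cite{leoni} computed them for Pucci's operators in the plane. As in \cite{mmw2}, we raise a solution to a power to obtain a strict inequality. We also perturb it, so that the resulting supermartingale is bounded away from zero at the boundary and the submartingale vanishes near the boundary. No fine analysis of the walk near the boundary is then needed. The classification requires in addition an estimate of Carleson type, a familiar tool in boundary Harnack theory (compare \cite{ms}).

The next section gives the precise assumptions and results, and says what they leave open.

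\section{Results and discussion}
\label{model}

Write $\be_1,\ldots,\be_d$ for the standard basis of $\R^d$, $\Sph$ for the unit sphere, $\hat\bx:=\bx/\|\bx\|$, and $B_\rho(\bx)$ for the closed ball of radius $\rho$ about $\bx$. Let $\Xi=(\xi_t)_{t\in\Z^+}$ be a random walk on $\SS\subseteq\Z^d$, with law $\Pr_\bx$ when $\xi_0=\bx$. Let $\theta(\bx)$ be distributed as its jump from $\bx$, and put $\mu(\bx):=\Exp[\theta(\bx)]$. The following conditions, essentially those of \cite{mmw1}, are assumed throughout.

\begin{itemize}
\item[(A1)] For some $\kappa>0$ and $k,n_0\in\N$, we have $\Pr_\bx[\xi_{n_0}=\bx+\by]\geq\kappa$ for all $\bx\in\SS$ and all $\by\in\{\pm k\be_1,\ldots,\pm k\be_d\}$.
\item[(A2)] $\sup_{\bx\in\SS}\Exp[\|\theta(\bx)\|^2]<\infty$.
\item[(A3)] $\|\mu(\bx)\|=O(\|\bx\|^{-1})$ as $\|\bx\|\to\infty$.
\end{itemize}
Some results need one of the following stronger forms of (A2), indexed by $\nu\in[2,\infty]$.
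\begin{itemize}
\item[(B$_\nu$)] If $\nu=2$, the variables $\|\theta(\bx)\|^2$ are uniformly integrable. If $2<\nu<\infty$, then $\sup_\bx\Exp[\|\theta(\bx)\|^\nu]<\infty$. If $\nu=\infty$, then $\|\theta(\bx)\|\leq b$ a.s.\ for all $\bx$, for some constant $b$.
\end{itemize}

A \emph{cone} is a non-empty, connected, open set $\K\subseteq\R^d\setminus\{\0\}$ that is invariant under positive dilations. We call it \emph{regular} if there is $c_0>0$ such that, for all $\bz\in\partial\K$ and $\rho>0$, the ball $B_\rho(\bz)$ contains a ball of radius $c_0\rho$ disjoint from $\K$. Convex cones and Lipschitz cones are regular, and so are the planar wedges $\W(\alpha):=\{\bx:x_1>\|\bx\|\cos\alpha\}$ for $\alpha\in(0,\pi)$. For $\alpha=\pi$ we follow \cite{mmw2}: we assume (B$_\infty$) and set
\[ \W(\pi):=\R^2\setminus\H_b,\qquad\text{where }\H_s:=\{\bx:x_1\leq0,\ |x_2|\leq s\}. \]

Our domain $\D$ is either a cone $\K$ that is not dense in $\R^d$, or $\W(\pi)$, in which case we put $\K:=\R^2\setminus\H_0$. Define
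\[ \tau:=\min\{t\in\Z^+:\xi_t\notin\D\},\qquad\sigma_R:=\min\{t\in\Z^+:\|\xi_t\|\geq R\}, \]
and, for a starting point $\bx\in\D\cap\SS$,
\[ s_0(\bx):=\sup\{s\geq0:\Exp_\bx[\tau^s]<\infty\}=\liminf_{t\to\infty}\frac{-\log\Pr_\bx[\tau>t]}{\log t}. \]

Condition (A1) allows the walk to be ejected at once from some points near the boundary, so lower bounds need a restriction on $\bx$. We call $\bx$ \emph{free} if, for every $n$, the walk started at $\bx$ has positive probability of reaching distance $n$ from $\D^c$ before time $\tau$. By Lemma \ref{paths} below, there is a constant $A$ such that every point at distance at least $A$ from $\D^c$ is free. For planar wedges and bounded jumps, every point of $\W(\alpha)\cap\SS$ of sufficiently large norm is free.

\begin{theorem}
\label{poly}
Suppose that (A1)--(A3) hold, and that $\D$ is a cone that is not dense, or is $\W(\pi)$. There exist $0<s_1<s_2<\infty$ and $C<\infty$ such that, for all $t\geq1$:
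\begin{itemize}
\item[(i)] $\Pr_\bx[\tau>t]\leq C\|\bx\|^{2s_1}t^{-s_1}$ for every $\bx\in\D\cap\SS$;
\item[(ii)] $\Pr_\bx[\tau>t]\geq c_\bx t^{-s_2}$ for every free $\bx$, where $c_\bx>0$.
\end{itemize}
Thus $s_0(\bx)\in(0,\infty)$ for every free $\bx$. Moreover, $s_0(\bx)=s_0(\by)$ if $\bx-\by\in k\Z^d$ and both points are at distance at least $A$ from $\D^c$.
\end{theorem}

This covers all $\alpha\in(0,\pi]$, and so settles the first question of \cite{mmw2}. There the threshold is stated as a single number, but under (A1) it can depend on the starting point, even for $\alpha<\pi/2$: see Remark (c) below.

To find the best exponents we must quantify the hypotheses. For each $\bu\in\Sph$, let $\Theta(\bu)$ be a non-empty compact set of pairs $(\bv,\ba)$, where $\bv\in\R^d$ and $\ba$ is a symmetric positive definite matrix. We require $\bu\mapsto\Theta(\bu)$ to be Lipschitz in the Hausdorff distance. Put
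\[ \mu_m(\bx):=\Exp_\bx[\xi_m-\bx],\qquad\M_m(\bx):=\Exp_\bx[(\xi_m-\bx)(\xi_m-\bx)^\top]. \]
\begin{itemize}
\item[(A4)] For some $m\in\N$, the distance from $(\|\bx\|\mu_m(\bx),\M_m(\bx))$ to $\Theta(\hat\bx)$ tends to $0$ as $\|\bx\|\to\infty$ with $\bx\in\D\cap\SS$.
\end{itemize}
This excludes no walk. Under (A1)--(A3), condition (A4) holds with $m=n_0$ and
\begin{equation}
\label{pucci}
\Theta(\bu)=\{(\bv,\ba):\|\bv\|\leq C,\ 2\kappa k^2\I\leq\ba\leq C\I\}
\end{equation}
for a large enough $C$. Define the operators
\[ \L_{\bv,\ba}f(\bx):=\tfrac12\tr(\ba D^2f(\bx))+\frac{\bv\cdot\nabla f(\bx)}{\|\bx\|}, \]
\[ F^+f(\bx):=\max_{(\bv,\ba)\in\Theta(\hat\bx)}\L_{\bv,\ba}f(\bx),\qquad F^-f(\bx):=\min_{(\bv,\ba)\in\Theta(\hat\bx)}\L_{\bv,\ba}f(\bx). \]
A function $f$ is \emph{homogeneous of degree $p$} if $f(\lambda\bx)=\lambda^pf(\bx)$ for all $\lambda>0$. For $F\in\{F^+,F^-\}$, an \emph{$F$-solution in $\K$} is a function $\Psi\in C^2(\K)\cap C(\overline\K)$, homogeneous of some positive degree, such that
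\[ F\Psi=0\ \text{ and }\ \Psi>0\ \text{ in }\K,\qquad\Psi=0\ \text{ on }\partial\K. \]
We show in Lemma \ref{lyap} that if $\K$ is regular or is $\R^2\setminus\H_0$, then an $F$-solution exists and its degree $p(F)$ is unique. Set
\[ p_-:=p(F^+),\qquad p_+:=p(F^-). \]
Then $0<p_-\leq p_+<\infty$, and these numbers depend only on $\K$ and $\Theta$.

\begin{theorem}
\label{sharp}
Suppose that (A1)--(A4) and (B$_\nu$) hold, and that $\D$ is a regular cone or $\W(\pi)$.
\begin{itemize}
\item[(i)] If $0<q<p_-$ and $q\leq\nu$, then there is $C$ such that $\Pr_\bx[\tau>t]\leq C\|\bx\|^qt^{-q/2}$ for all $\bx\in\D\cap\SS$ and $t\geq1$.
\item[(ii)] If $q>p_+$ and $\bx$ is free, then there is $c>0$ such that $\Pr_\bx[\tau>t]\geq ct^{-q/2}$ for all $t\geq1$.
\end{itemize}
In particular, $\frac12\min\{p_-,\nu\}\leq s_0(\bx)\leq\frac12p_+$ for every free $\bx$.
\end{theorem}

The next result shows that $p_-$ and $p_+$ cannot be improved, and describes all the tails that occur. Call $\Phi:[0,\infty)\to\R$ a \emph{profile} if
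\[ \frac{p_-}{2}\leq\frac{\Phi(u')-\Phi(u)}{u'-u}\leq\frac{p_+}{2}\qquad\text{for all }u'>u\geq0. \]

\begin{theorem}
\label{class}
Let $\D$ be a regular cone or $\W(\pi)$.
\begin{itemize}
\item[(i)] Suppose that (A1)--(A4) and (B$_\infty$) hold, and that $\bx$ is free. Then the ratio $\Pr_\bx[\tau>R^2]/\Pr_\bx[\sigma_R<\tau]$ is bounded away from $0$ and $\infty$ for $R\geq1$. For any $0<q<p_-$ and $q'>p_+$ there is $C$ such that
\begin{equation}
\label{ratio}
C^{-1}\lambda^{-q'/2}\leq\frac{\Pr_\bx[\tau>\lambda t]}{\Pr_\bx[\tau>t]}\leq C\lambda^{-q/2}\qquad(t\geq1,\ \lambda\geq1).
\end{equation}
Moreover, there is a profile $\Phi$ for which
\begin{equation}
\label{profile}
\log\Pr_\bx[\tau>t]=-\Phi(\log t)+o(\log t),\qquad t\to\infty.
\end{equation}
\item[(ii)] Conversely, for every $\Theta$ and every profile $\Phi$ there is a walk on $\Z^d$, satisfying (A1)--(A4) with $k=n_0=m=1$ and (B$_\infty$), for which (\ref{profile}) holds at every free $\bx$.
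\end{itemize}
\end{theorem}

So for bounded jumps the set of possible thresholds $s_0(\bx)$ is exactly $[p_-/2,p_+/2]$. The quantity $-\log\Pr_\bx[\tau>t]/\log t$ need not converge: any two points of this interval can be its lower and upper limits.

Our last result makes the interval explicit for the planar walks of \cite[Theorem 2.4]{mmw2}, now with a critical drift.

\begin{theorem}
\label{wedge}
Let $\D=\W(\alpha)$ with $\alpha\in(0,\pi]$, and let $\sigma^2>0$ and $\gamma\geq0$. Take $\Theta(\bu)=\{(\bv,\sigma^2\I):\|\bv\|\leq\gamma\sigma^2/2\}$, so that (A4) with $m=1$ says that, in $\D$,
\[ \limsup_{\|\bx\|\to\infty}\|\bx\|\,\|\mu(\bx)\|\leq\frac{\gamma\sigma^2}{2},\qquad\M_1(\bx)\to\sigma^2\I. \]
Then $p_->0$ and $p_+>\gamma$ are the unique solutions of
\begin{equation}
\label{formula}
\int_0^{\pi/2}\frac{\ud\psi}{p_-+\gamma\cos\psi}=\alpha=\int_0^{\pi/2}\frac{\ud\psi}{p_+-\gamma\cos\psi}.
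\end{equation}
As $\gamma\to\infty$, we have $p_-\sim2\gamma\re^{-\alpha\gamma}$ and $p_+=\gamma+(1+o(1))\pi^2/(2\alpha^2\gamma)$.
\end{theorem}

For $\gamma=0$ we get $p_\pm=\pi/(2\alpha)$, which is Spitzer's value. Thus for $\alpha<\pi$ the bounded jumps in \cite[Theorem 2.4]{mmw2} may be replaced by (B$_\nu$) with $\nu=\max\{2,\pi/(2\alpha)\}$. Since $p_-\to0$ as $\gamma\to\infty$, Theorem \ref{class}(ii) answers the second question of \cite{mmw2}. For every $\alpha\in(0,\pi]$ and every $s>0$, some walk with bounded jumps satisfying (A1) and (A3) has $\Exp_\bx[\tau^s]=\infty$ for all $\bx\in\W(\alpha)\cap\Z^2$ of large norm.
\medskip

\rems
(a) If each $\Theta(\bu)$ is a single point, then $p_-=p_+$. For $\nu\geq p_-$, Theorem \ref{sharp} then gives the exact exponent.

\noindent
(b) The restriction $q\leq\nu$ is needed. Let $\D$ be a regular cone and $\nu<\nu'<\infty$. Take a walk from Theorem \ref{class}(ii), a point $\bz\in\K\cap\Z^d$, and a large multiple $\bx$ of $\bz$. At the single site $\bx$, replace the jump, with probability $1/2$, by $X\bz$, where $\Pr[X\geq n]=n^{-\nu'}$ for $n\in\N$. Then (B$_\nu$) holds, while $\Pr_\bx[\tau>t]\geq ct^{-\nu'/2}$ by Lemma \ref{survive} below.

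\noindent
(c) Let a walk on $\Z^2$ jump by $\pm2\be_1$ or $\pm2\be_2$, with zero drift on $2\Z^2$ and drift $\bx/\|\bx\|^2$ far out on the other cosets, and with $\M_1=2\I$. The cosets do not communicate, and Theorem \ref{sharp} applies to each. In $\W(\alpha)$ the solutions are $r^p\cos(\pi\varphi/(2\alpha))$ in polar coordinates, with $p=\pi/(2\alpha)$ on $2\Z^2$ and $p^2+p=(\pi/(2\alpha))^2$ elsewhere. So $s_0(\bx)$ takes two different values at points deep inside the wedge.

\noindent
(d) Our results do not decide whether the moment of order exactly $s_0(\bx)$ is finite. Theorem \ref{class}(i) and the case $\alpha=\pi$ are proved only for bounded jumps.
\medskip

Section \ref{prelim} contains the semimartingale criteria and the Lyapunov functions. Theorems \ref{poly}, \ref{sharp} and \ref{wedge} are proved in Section \ref{prf1}, and Theorem \ref{class} in Section \ref{prf2}.

\section{Preliminaries}
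\label{prelim}

We write $r:=\|\bx\|$, and $c,C$ for positive constants that may change from line to line. Starting points are understood to lie in $\SS$. Note that $r\geq1$ on $\D\cap\SS$. A \emph{closed subcone} of a cone $\K$ is a set $\Gamma=\{\lambda\bu:\lambda>0,\ \bu\in E\}$, where $E\subseteq\K\cap\Sph$ is compact. A \emph{margin} for $\Gamma$ is a number $\eta\in(0,1/2)$ such that $B_{2\eta r}(\bx)\subseteq\K$ for all $\bx\in\Gamma$.

\subsection{Increments and paths}

Fix $m\in\N$ and put
\[ \Delta:=\xi_m-\xi_0,\qquad J:=\sum_{j<m}\|\xi_{j+1}-\xi_j\|. \]
The law of each jump is a mixture of the laws of the $\theta(\by)$. So $\Exp_\bx[J^2]\leq C$, and $J$ inherits the property (B$_\nu$) when that is assumed, with $mb$ in place of $b$. Since $\mu_m(\bx)=\sum_{j<m}\Exp_\bx[\mu(\xi_j)]$ and $\Pr_\bx[J>r/2]=O(r^{-2})$, we have
\begin{equation}
\label{mdrift}
\|\mu_m(\bx)\|=O(r^{-1}).
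\end{equation}

\begin{lemma}
\label{taylor}
Let $f$ be $C^2$ and homogeneous of degree $q>0$ on some cone, and let $\Gamma$ be a closed subcone of that cone, with margin $\eta$. The following hold uniformly for $\bx\in\Gamma$ as $r\to\infty$.
\begin{itemize}
\item[(i)] $\Pr_\bx[J>\eta r]=O(r^{-2})$ and $\Exp_\bx[f(\xi_m)-f(\bx);J\leq\eta r]=O(r^{q-2})$.
\item[(ii)] Under (B$_2$),
\[ \Exp_\bx[f(\xi_m);J\leq\eta r]-f(\bx)=\mu_m(\bx)\cdot\nabla f(\bx)+\tfrac12\tr(\M_m(\bx)D^2f(\bx))+o(r^{q-2}). \]
If (A4) also holds and $\bx\in\D$, this lies between $F^-f(\bx)$ and $F^+f(\bx)$, up to $o(r^{q-2})$.
\item[(iii)] Under (B$_\nu$) with $q\leq\nu$, we have $\Exp_\bx[\|\xi_m\|^q;J>\eta r]=o(r^{q-2})$.
\end{itemize}
\end{lemma}
\proof
On $\{J\leq\eta r\}$, Taylor's theorem and homogeneity give
\[ f(\xi_m)-f(\bx)=\Delta\cdot\nabla f(\bx)+\tfrac12\Delta^\top D^2f(\bx)\Delta+O\big(r^{q-2}\|\Delta\|^2\omega(\|\Delta\|/r)\big), \]
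where $\omega$ is bounded and $\omega(0+)=0$. Put $e(r):=\sup_\by\Exp_\by[J^2;J>\eta r]$. For $0\leq j\leq2$,
\begin{equation}
\label{trunc}
\Exp_\bx[J^j;J>\eta r]\leq Cr^{j-2}e(r).
\end{equation}
In general $e(r)=O(1)$, and (i) follows using (\ref{mdrift}). Under (B$_2$), both $e(r)$ and $\Exp_\bx[\|\Delta\|^2\omega(\|\Delta\|/r)]$ tend to $0$, which gives (ii). For (iii), note that $\|\xi_m\|\leq CJ$ on $\{J>\eta r\}$. Use (\ref{trunc}) if $q\leq2$, and $\Exp_\bx[J^q]=O(1)$ if $q>2$.
\qed

\begin{lemma}
\label{survive}
For each $\eta\in(0,1/2)$ there is $\delta\in(0,1)$ such that, from any $\bx\neq\0$, the walk stays in $B_{\eta r}(\bx)$ up to time $\delta r^2$ with probability at least $1/2$.
\end{lemma}
\proof
Stop the walk when it leaves the ball. Up to time $\delta r^2$, its displacement is the sum of a drift term of norm at most $C\delta r$ and a martingale with second moment at most $C\delta r^2$. Apply Doob's inequality and take $\delta$ small.
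\qed

By (A1), (A2) and Markov's inequality, there is $L$ such that each displacement $\pm k\be_i$ is achieved in $n_0$ steps, along a path of length at most $L$, with probability at least $\kappa/2$. We call this a \emph{move}. Repeated moves show that $(\xi_{nm})_{n\geq0}$ a.s.\ leaves every bounded set.

\begin{lemma}
\label{paths}
\begin{itemize}
\item[(i)] There is $A$ such that, if $\bx-\by\in k\Z^d$ and both points are at distance at least $A$ from $\D^c$, then the walk from $\bx$ visits $\by$ before $\tau$ with positive probability. Hence such points are free. From any free point, the walk can reach points of arbitrarily large norm in any given cone $\K'\subseteq\K$ before $\tau$.
\item[(ii)] $\Pr_\bx[\tau<\infty]>0$ for all $\bx\in\D$.
\item[(iii)] If $\D=\W(\alpha)$ with $\alpha\in(0,\pi]$ and (B$_\infty$) holds, then every $\bx\in\D$ of sufficiently large norm is free.
\end{itemize}
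\end{lemma}
\proof
(i) Join $\bx$ to $\by$ by going out along the ray through $\bx$, then along a large dilate of a curve in $\K\cap\Sph$, and then in along the ray through $\by$. This curve stays at distance at least $A$ from $\K^c$. Some sequence of moves from $\bx$ to $\by$ stays within distance $dk+L$ of it. So $A=dk+L+1$ will do, with $b$ added if $\D=\W(\pi)$. The other claims follow, because every cone contains arbitrarily large balls.

(ii) If $\D$ is a cone, its complement contains a cone and so meets every coset of $k\Z^d$. If $\D=\W(\pi)$, make moves far to the left and then across the horizontal axis. Jumps of size at most $b$ cannot cross $\H_0$ there without a visit to $\H_b$.

(iii) Let $\bx$ be within distance $A$ of a straight edge of $\D$ with inward normal ${\bf n}$, and put $Y_t:=\xi_t\cdot{\bf n}$. There are finitely many possible jumps, so any non-zero increment of $Y$ has modulus at least some $\delta>0$. Let $\zeta$ be the first time $Y$ changes. Then $\Pr_\bx[\zeta\leq n_0]\geq\kappa$ by (A1), and $\Exp_\bx[Y_{\zeta\wedge n_0}-Y_0]=O(r^{-1})$ by (A3). So, for large $r$, with positive probability $\zeta\leq n_0$ and the change is an increase. Before $\zeta$ the walk travels parallel to the edge. After at most $\lceil A/\delta\rceil$ such increases it is at distance at least $A$ from $\D^c$.
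\qed

\subsection{Semimartingale criteria}

Write $\PP f(\bx):=\Exp_\bx[f(\xi_m);\tau>m]$. Our first criterion is a version of \cite[Theorem 1]{aim} for the killed walk.

\begin{lemma}
\label{upper}
Let $q>0$ and let $U$ satisfy $cr^q\leq U(\bx)\leq Cr^q$ on $\D$. Suppose that $\PP U$ is finite, and that $\PP U(\bx)\leq U(\bx)-\eps r^{q-2}$ for some $\eps>0$ and all $\bx\in\D$ with $r$ large. Then, for all $\bx\in\D$ and $t\geq1$,
\[ \Pr_\bx[\tau>t]\leq Cr^qt^{-q/2}. \]
Under (B$_\infty$), also $\Pr_\bx[\sigma_R<\tau]\leq C(r/R)^q$ for all $R>0$.
\end{lemma}
\proof
Let $E$ be the finite set on which the inequality for $\PP U$ fails. By Lemma \ref{paths}(ii), the number of visits to $E$ before $\tau$ has a geometric tail, uniformly in the starting point. So $h:=\sum_{n\geq0}\PP^n\1_E$ is bounded, and $\PP h=h-\1_E$. For a large constant $C_1$, the function $W:=U+C_1h$ is comparable to $r^q$, and
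\begin{equation}
\label{W}
\PP W\leq W-\eps r^{q-2}\qquad\text{on }\D\cap\SS.
\end{equation}
The maximal inequality for the supermartingale $W(\xi_{nm})\1_{\{\tau>nm\}}$ now gives
\begin{equation}
\label{maxineq}
\Pr_\bx[\|\xi_{nm}\|\geq R\text{ for some }n\text{ with }nm<\tau]\leq C(r/R)^q.
\end{equation}
Under (B$_\infty$), applying this with $R-mb$ in place of $R$ proves the last claim.

Suppose that $q\leq2$. Let $\zeta$ be the first $n$ such that $\tau\leq nm$ or $\|\xi_{nm}\|\geq R$. By (\ref{W}), $\eps R^{q-2}\Exp_\bx[\zeta]\leq W(\bx)$. With (\ref{maxineq}) and Markov's inequality,
\[ \Pr_\bx[\tau>nm]\leq Cr^q(R^{-q}+R^{2-q}/n). \]
Take $R=\sqrt n$.

Suppose that $q>2$. Put $s:=q/2$ and $Z:=W^{1/s}$. By (\ref{W}), $\PP(Z^s)\leq Z^s(1-c/Z)$, so $(\PP(Z^s))^{1/s}\leq Z-\delta$ with $\delta:=c/s$. By Minkowski's inequality, $(Z(\xi_{nm})+\delta n)^s\1_{\{\tau>nm\}}$ is a supermartingale. Hence $(\delta n)^s\Pr_\bx[\tau>nm]\leq W(\bx)$.
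\qed

For the lower bounds, let $V:\R^d\to[0,\infty)$ be continuous, homogeneous of degree $q>0$, and not identically zero. Suppose that it vanishes outside a closed subcone $\Gamma$ of $\K$ with margin $\eta$. Let $A_0\geq1$ be so large that $B_{\eta r}(\bx)\subseteq\D$ whenever $\bx\in\Gamma$ and $r\geq A_0$. The condition we need is
\begin{equation}
\label{sub}
\Exp_\bx[V(\xi_m);J\leq\eta r]\geq V(\bx).
\end{equation}

\begin{lemma}
\label{lower}
Let $\|\by\|\leq R$ and $V(\by)\geq2\max_{B_{A_0}(\0)}V$.
\begin{itemize}
\item[(i)] If (\ref{sub}) holds whenever $V(\bx)>0$ and $A_0\leq r<R$, then $\Pr_\by[\sigma_R<\tau]\geq cV(\by)R^{-q}$, where $c$ depends only on $V$.
\item[(ii)] If (\ref{sub}) holds whenever $V(\bx)>0$ and $r\geq A_0$, then
\[ \Pr_\by[\sigma_R<\tau,\ \tau>R^2]\geq c'V(\by)R^{-q}, \]
with $c'>0$ independent of $\by$ and $R$. For each free $\bx$, we have $\Pr_\bx[\sigma_R<\tau,\ \tau>R^2]\geq c_\bx R^{-q}$ for all $R\geq1$.
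\end{itemize}
\end{lemma}
\proof
Observe the walk at multiples of $m$. Kill it, and set $V$ to $0$, if during a block of $m$ steps its path length exceeds $\eta$ times its norm at the start of the block. Stop it when it is killed, or $V=0$, or its norm leaves $[A_0,R)$. This happens in finite time, and until then the walk stays in $\D$. By (\ref{sub}), $V$ of the stopped process is a submartingale, and it is bounded by $CR^q$. Let $E$ be the event that the process stops, without being killed, at a point of $\Gamma$ of norm at least $R$. Optional stopping gives
\[ V(\by)\leq\tfrac12V(\by)+CR^q\,\Pr_\by[E], \]
which proves (i).

On $E$, Lemma \ref{survive} shows that the walk survives for a further time $\delta R^2$ with conditional probability at least $1/2$. Replacing $R$ by $R/\sqrt\delta$ gives the first claim in (ii). By Lemma \ref{paths}(i), a suitable $\by$ can be reached from any free $\bx$, and the second claim follows.
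\qed

\subsection{Lyapunov functions}

Let $F$ be $F^+$ or $F^-$. The matrices $\ba$ occurring in $\Theta$ are uniformly positive definite, by compactness. For a positive $C^2$ function $\Psi$ and $\beta>0$,
\begin{equation}
\label{power}
\L_{\bv,\ba}(\Psi^\beta)=\beta\Psi^{\beta-1}\left(\L_{\bv,\ba}\Psi+\frac{\beta-1}{2\Psi}\nabla\Psi^\top\ba\nabla\Psi\right).
\end{equation}
If $\Psi$ is homogeneous of positive degree, then $\nabla\Psi\neq\0$ by Euler's identity. In that case $F\Psi\leq0$ implies $F(\Psi^\beta)<0$ for $\beta<1$, and $F\Psi\geq0$ implies $F(\Psi^\beta)>0$ for $\beta>1$.

We quote two facts. Call a cone \emph{smooth} if its trace on $\Sph$ is a proper $C^2$ subdomain.
\begin{itemize}
\item[(P1)] In a smooth cone, the equation $F\Psi=0$ has a positive viscosity solution that is homogeneous of positive degree, continuous up to the boundary, and zero there. This is part of \cite[Theorem 1]{ass}. That theorem applies to any uniformly elliptic, positively homogeneous, dilation-invariant operator with Lipschitz dependence on $\hat\bx$; its sign convention is opposite to ours.
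\item[(P2)] Viscosity solutions of $F\Psi=0$ have H\"older continuous second derivatives. On a ball, the corresponding norm is bounded in terms of the supremum of $|\Psi|$ on a larger concentric ball not containing $\0$. This is the Evans--Krylov theorem, which applies because $F$ is convex or concave: see \cite[Chapters 6 and 8]{cc} and, for Bellman equations with lower-order terms, \cite{saf}.
\end{itemize}
Thus every smooth cone carries an $F$-solution. We extend this to regular cones using the next two lemmas, whose proofs are standard applications of the maximum principle.

\begin{lemma}
\label{compare}
Let $O\subseteq\R^d\setminus\{\0\}$ be non-empty, open and dilation-invariant. Let $V\in C^2(O)\cap C(\overline O)$ be homogeneous of degree $q'>0$, with $V>0$ and $FV\geq0$ in $O$, and $V=0$ on $\partial O$. Let $U$ be positive, $C^2$ and homogeneous of degree $q$ on a neighbourhood of $\overline O\setminus\{\0\}$, with $FU\leq0$. Then $q\leq q'$.
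\end{lemma}
\proof
If $q>q'$, then $\tilde U:=U^{q'/q}$ satisfies $F\tilde U<0$. The function $V/\tilde U$ is homogeneous of degree $0$, and attains a positive maximum $\lambda$ at some $\bx\in O$. Then $\lambda\tilde U-V$ has a local minimum at $\bx$, so $\lambda F\tilde U(\bx)\geq FV(\bx)\geq0$. This is a contradiction.
\qed

\begin{lemma}
\label{decay}
Let $\K$ be regular. There are $C,\vartheta>0$, depending only on $\K$ and $\Theta$, with the following property. Let $\Psi$ be an $F$-solution of degree $p$ in a cone contained in $\{\bx:\dist(\bx,\K)<\delta r\}$, extended by zero, with $\max_{\Sph}\Psi=1$. Then
\[ \Psi(\bu)\leq C2^p(\dist(\bu,\partial\K)+\delta)^\vartheta\qquad(\bu\in\Sph). \]
\end{lemma}
\proof
We may assume that $\omega:=\dist(\bu,\partial\K)+\delta$ is small. Let $\bz\in\partial\K$ be nearest to $\bu$, and put $H(\rho):=\max_{B_\rho(\bz)}\Psi$. On $B_{1/4}(\bz)$ we have $1/2\leq r\leq2$, so $H(1/4)\leq2^p$.

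Let $4\omega/c_0\leq\rho\leq1/16$. There is a ball $B_{c_0\rho}(\by)\subseteq B_\rho(\bz)$ disjoint from $\K$, and $\Psi$ vanishes on $B_{c_0\rho/2}(\by)$. Put $\chi(\bx):=(\rho/\|\bx-\by\|)^n$ and $\chi_0:=(2/c_0)^n$. For $n$ large, depending only on $\Theta$, differentiation gives $F^-\chi>0$ on the annulus $c_0\rho/2\leq\|\bx-\by\|\leq3\rho$. We claim that
\[ \Psi\leq H(4\rho)\frac{\chi_0-\chi}{\chi_0-3^{-n}} \]
on this annulus. The inequality holds on its boundary. At a positive interior maximum of the difference we would have $\Psi>0$ and $F^+\Psi<0$, contrary to $F\Psi=0$. This proves the claim.

Since $B_\rho(\bz)\subseteq B_{2\rho}(\by)$, it follows that $H(\rho)\leq(1-c)H(4\rho)$. Iterate this bound from $\rho=1/16$ down to $\rho$ of order $\omega$.
\qed

\begin{lemma}
\label{lyap}
Let $\K$ be a regular cone or $\R^2\setminus\H_0$. There is an $F$-solution in $\K$, all $F$-solutions have the same degree $p=p(F)$, and $p(F^+)\leq p(F^-)$. Moreover, the following hold.
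\begin{itemize}
\item[(a)] For $0<q<p$ there is a positive $C^2$ function $U$, homogeneous of degree $q$ on a cone containing $\overline\K\setminus\{\0\}$, with $FU\leq-cr^{q-2}$ on $\K$. If $\K=\R^2\setminus\H_0$, this means that $U$ is such a function of the polar coordinates $(r,\varphi)$ for $\varphi$ in a neighbourhood of $[-\pi,\pi]$.
\item[(b)] For $q>p$ and any closed subcone $\Gamma_0$ of $\K$, there is $V\in C^2(\K)$, homogeneous of degree $q$, such that $V>0$ on $\Gamma_0$, the set $\{V\geq0\}$ is a closed subcone of $\K$, and $FV>0$ on $\K$.
\item[(c)] For every $Q>0$ there are a positive $G\in C^2(\R^d\setminus\{\0\})$, homogeneous of degree $Q$, and a non-empty closed subcone $\Gamma$ of $\K$, such that $F^+G\leq-cr^{Q-2}$ on $\K\setminus\Gamma$.
\end{itemize}
\end{lemma}
\proof
\emph{Step 1: existence and (a) for regular $\K$.} Using regular level sets of smoothed distance functions, choose smooth cones $\K_n$, for large $n$, with
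\[ \overline\K\setminus\{\0\}\subseteq\K_n,\qquad\overline{\K_{n+1}}\setminus\{\0\}\subseteq\K_n\subseteq\{\bx:\dist(\bx,\K)<r/n\}. \]
Let $\Psi_n$ be an $F$-solution in $\K_n$, of degree $p_n$, with maximum $1$ on $\Sph$. By Lemma \ref{compare}, the $p_n$ are non-decreasing, and they are bounded by the degree of an $F$-solution in a fixed small smooth cone inside $\K$. Let $p:=\lim p_n$.

By Lemma \ref{decay}, $\Psi_n(\bu)\leq C(\dist(\bu,\partial\K)+1/n)^\vartheta$ on $\Sph$. So for large $n$ the maximum of $\Psi_n$ on $\Sph$ is attained in a fixed compact subset of $\K$. By (P2), a subsequence converges in $C^2_{\rm loc}(\K)$ to a function $\Psi\geq0$. This limit is not identically zero, is homogeneous of degree $p$, satisfies $F\Psi=0$, and tends to $0$ at $\partial\K$. It solves a linear, uniformly elliptic equation with locally bounded coefficients, so it is positive by the strong maximum principle. Thus $\Psi$ is an $F$-solution. For (a), take $U:=\Psi_n^{q/p_n}$ with $p_n>q$.

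\emph{Step 2: (c) for regular $\K$.} For small $\delta$, cover $\partial\K\setminus\{\0\}$ by finitely many disjoint smooth cones contained in $\{\bx:\dist(\bx,\partial\K)<\delta r\}$. In each of them take an $F^+$-solution $\Psi'$, of degree $p'$ say. Applying Lemma \ref{decay} at its maximum point on $\Sph$ gives $1\leq C2^{p'}(2\delta)^\vartheta$. So $p'>Q$ if $\delta$ is small, and then $F^+((\Psi')^{Q/p'})<0$. Let $G$ equal these functions $(\Psi')^{Q/p'}$ near $\partial\K\setminus\{\0\}$, and join them to $r^Q$ elsewhere using a smooth cut-off of degree $0$.

\emph{Step 3: existence, (a) and (c) for $\K=\R^2\setminus\H_0$.} Let $\Psi=r^pg(\varphi)$, and express $\bv$ and $\ba$ in the radial and transverse frame. Then
\begin{equation}
\label{polar}
2r^{2-p}\L_{\bv,\ba}\Psi=a_{22}g''+2\big((p-1)a_{12}+v_2\big)g'+p\big((p-1)a_{11}+a_{22}+2v_1\big)g.
\end{equation}
Dividing by $a_{22}>0$, we see that $F\Psi=0$ is equivalent to an equation $g''+H(p,\varphi,g,g')=0$. Here $H$ is continuous, and is Lipschitz and positively homogeneous in $(g,g')$. Solve this equation with $g(-\pi)=0$ and $g'(-\pi)=1$. The pair $(g,g')$ never vanishes, so the next zero $z(p)\in(-\pi,\infty]$ of $g$ depends continuously on $p\geq0$.

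When $p=0$ we have $|g''|\leq C|g'|$, so $g'>0$ and $z(0)=\infty$. When $p$ is large, $y:=-g'/g$ satisfies
\[ y'\geq\min\frac{a_{11}p^2-2a_{12}py+a_{22}y^2}{a_{22}}-C(p+|y|)\geq c(p^2+y^2), \]
so $z(p)+\pi\leq\pi/(cp)$. Hence $z(p)=\pi$ for some $p>0$, which gives an $F$-solution.

For (a), put $\Psi_\eps:=r^p(g+\eps)$ with $\eps\in(0,1)$. For $|\varphi|\leq\pi$ we have $F\Psi_\eps\leq C\eps r^{p-2}$, $\Psi_\eps\leq Cr^p$ and $\|\nabla\Psi_\eps\|\geq cr^{p-1}$, with constants independent of $\eps$. By (\ref{power}), $U:=\Psi_\eps^{q/p}$ works for small $\eps$. For (c), take $G=r^Q\tilde g(\varphi)$, where $\tilde g$ is smooth, positive and $2\pi$-periodic, with $\tilde g(\pi)=1$, $\tilde g'(\pi)=0$ and $\tilde g''(\pi)$ sufficiently negative. The required inequality near $\varphi=\pm\pi$ follows from (\ref{polar}).

\emph{Step 4: (b) and uniqueness.} Let $\Psi$ be any $F$-solution in $\K$, of degree $p$, and let $q>p$. Take $G$ and $\Gamma$ from (c) with $Q=q$, and put
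\[ V:=\Psi^{q/p}-\eps G. \]
Then $FV\geq F(\Psi^{q/p})-\eps F^+G$. This is positive on $\K\setminus\Gamma$ for every $\eps>0$, and positive on $\Gamma$ for small $\eps$, by compactness. Likewise $V>0$ on $\Gamma_0$ for small $\eps$. Since $\Psi$ vanishes on $\partial\K$ and $G$ does not, $\{V\geq0\}$ is a closed subcone. This proves (b).

If $\Psi'$ is another $F$-solution, of degree $p'$, then Lemma \ref{compare} with $O=\{V>0\}$ and $U=\Psi'$ gives $p'\leq q$. So $p'\leq p$, and equality follows by symmetry. The same argument gives $p(F^+)\leq p(F^-)$, because an $F^+$-solution $\Psi'$ satisfies $F^-\Psi'\leq0$.
\qed

\section{Polynomial tails: proofs of Theorems \ref{poly}, \ref{sharp} and \ref{wedge}}
\label{prf1}

\subsection{Proof of Theorem \ref{sharp}}

For (i), take $U$ from Lemma \ref{lyap}(a) with $F=F^+$. Suppose first that $\D=\K$. The set $\overline\K\setminus\{\0\}$ is a closed subcone of the domain of $U$; let $\eta$ be a margin for it. By Lemma \ref{taylor}(ii) and (iii), for $\bx\in\D$ with $r$ large,
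\begin{align*}
\PP U(\bx)&\leq\Exp_\bx[U(\xi_m);J\leq\eta r]+C\Exp_\bx[\|\xi_m\|^q;J>\eta r]\\
&\leq U(\bx)+F^+U(\bx)+o(r^{q-2})\leq U(\bx)-cr^{q-2}.
\end{align*}
If $\D=\W(\pi)$ and $r$ is large, then on $\{\tau>m\}$ the first $m$ jumps do not cross $\H_0$. So $U(\xi_m)$ is the value of the smooth branch of $U$ near $\bx$, and the same calculation applies to that branch. In both cases $\PP U$ is finite by (B$_\nu$), and Lemma \ref{upper} gives (i).

For (ii), take $V$ from Lemma \ref{lyap}(b) with $F=F^-$ and any non-empty $\Gamma_0$. Let $V_+$ be its positive part, extended by zero. On the closed subcone $\{V\geq0\}$ we have $F^-V\geq cr^{q-2}$. If $V(\bx)>0$ and $r$ is large, Lemma \ref{taylor}(ii) gives
\[ \Exp_\bx[V_+(\xi_m);J\leq\eta r]\geq\Exp_\bx[V(\xi_m);J\leq\eta r]\geq V(\bx). \]
Now apply Lemma \ref{lower}(ii) to $V_+$, with $R=\sqrt t$.
\qed

\subsection{Proof of Theorem \ref{poly}}

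The last claim follows from Lemma \ref{paths}(i), which gives $\Pr_\bx[\tau>t]\geq c\,\Pr_\by[\tau>t]$ and the reverse inequality. For $\D=\W(\pi)$, parts (i) and (ii) follow from Theorem \ref{sharp} and (\ref{pucci}). So let $\D=\K$, and take $m=n_0$. Under (A2) alone, jumps of size comparable to $r$ are not negligible. We control them by convexity.

\emph{Upper bound.} Choose orthogonal unit vectors $\be,\be'$ with $-\be\notin\overline\K$. The function $\bx\cdot\be'/(r+\bx\cdot\be)$ is a coordinate of the stereographic projection of $\hat\bx$, so its gradient does not vanish on $\overline\K\setminus\{\0\}$. Modify it near the ray through $-\be$ to obtain a smooth function $h$ of degree $0$ on $\R^d\setminus\{\0\}$, and put $h(\0):=0$. For $\bx\neq\0$ and all $\bz\in\R^d$,
\[ |h(\bx+\bz)-h(\bx)|\leq C\|\bz\|/r,\qquad|h(\bx+\bz)-h(\bx)-\bz\cdot\nabla h(\bx)|\leq C\|\bz\|^2/r^2. \]
These bounds follow from Taylor's theorem if $\|\bz\|\leq r/2$, and from the boundedness of $h$ otherwise. With (\ref{mdrift}) they give $\Exp_\bx[h(\xi_m)]-h(\bx)\geq-C_1r^{-2}$.

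For $\bx\in\K$ with $r$ large, one of the displacements in (A1) increases $h$ by at least $\delta/r$, for some fixed $\delta>0$. Since $\re^z\geq1+z+\frac12z^2\1_{\{z\geq0\}}$,
\[ \Exp_\bx[\re^{\lambda h(\xi_m)}]-\re^{\lambda h(\bx)}\geq\re^{\lambda h(\bx)}\big(\tfrac12\kappa\delta^2\lambda^2-C_1\lambda\big)r^{-2}. \]
Fix $\lambda>0$ so that the bracket is positive, and put $f:=2\sup\re^{\lambda h}-\re^{\lambda h}$. Then $f$ is bounded away from $0$ and $\infty$, and
\[ \Exp_\bx[f(\xi_m)]-f(\bx)\leq-c_1r^{-2},\qquad|f(\xi_m)-f(\bx)|\leq C\|\Delta\|/r. \]

Let $U:=r^qf$ with $q\in(0,2)$. By concavity, $\|\xi_m\|^q-r^q\leq\frac q2r^{q-2}(2\bx\cdot\Delta+\|\Delta\|^2)$. Therefore
\[ \Exp_\bx[U(\xi_m)]-U(\bx)\leq-c_1r^{q-2}+\tfrac q2r^{q-2}\,\Exp_\bx[(2\bx\cdot\Delta+\|\Delta\|^2)f(\xi_m)]. \]
The last expectation is bounded by a constant independent of $q$ and $\bx$, because
\[ \Exp_\bx[(\bx\cdot\Delta)f(\xi_m)]\leq f(\bx)\,\bx\cdot\mu_m(\bx)+C\Exp_\bx[\|\Delta\|^2]\leq C. \]
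So Lemma \ref{upper} applies for small $q$, and (i) holds with $s_1=q/2$.

\emph{Lower bound.} Now let $\be\in\K$ be a unit vector, and put $w(\bx):=\bx\cdot\be-r\cos\alpha'$. Choose $\alpha'\in(0,\pi/2)$ so small that $\{w\geq0\}\setminus\{\0\}$ is a closed subcone of $\K$, and let $\eta$ be a margin for it. Since $\|\nabla w\|\geq1-\cos\alpha'$, for large $r$ some move increases $w$ by at least a fixed $\delta>0$.

Let $V:=w_+^n$ with an integer $n\geq2$. For $y>0$ and $z\in\R$,
\[ (y+z)_+^n\geq y^n+ny^{n-1}z+\tbinom n2y^{n-2}z^2\1_{\{z\geq0\}}. \]
Take $y=w(\bx)\in(0,r]$ and $z=w(\xi_m)-w(\bx)$. By Lemma \ref{taylor}(i), for large $r$,
\begin{align*}
\Exp_\bx[V(\xi_m);J\leq\eta r]-V(\bx)&\geq-Cy^nr^{-2}-Cny^{n-1}r^{-1}+\tfrac12\kappa\delta^2\tbinom n2y^{n-2}\\
&\geq y^{n-2}\left(\tfrac12\kappa\delta^2\tbinom n2-Cn-C\right),
\end{align*}
where $C$ does not depend on $n$. This is positive for large $n$. Lemma \ref{lower}(ii) now gives (ii) with $s_2=n/2$.
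\qed

\subsection{Proof of Theorem \ref{wedge}}

Here $F^\pm f=\frac12\sigma^2(\tr D^2f\pm\gamma\|\nabla f\|/r)$. An $F^\pm$-solution has the form $r^pg(\varphi)$, where $g>0$ on $(-\alpha,\alpha)$, $g(\pm\alpha)=0$, and
\[ g''+p^2g\pm\gamma\sqrt{p^2g^2+(g')^2}=0. \]
This equation is Lipschitz in $(g,g')$, so the zeros at $\pm\alpha$ are simple. Hence $\psi:=\arctan(-g'/(pg))$ passes from $-\pi/2$ to $\pi/2$ as $\varphi$ crosses $(-\alpha,\alpha)$. Differentiating gives
\[ \psi'=p\pm\gamma\cos\psi. \]
A solution of this autonomous equation cannot cross a zero of the right-hand side, which is therefore positive throughout. Separating variables gives (\ref{formula}). Both integrals are strictly decreasing in $p$, which gives uniqueness.

Let $\gamma\to\infty$. The first equation in (\ref{formula}) forces $p_-/\gamma\to0$. Evaluating the integrals, we get
\[ p_-\cosh\Big(\alpha\sqrt{\gamma^2-p_-^2}\Big)=\gamma,\qquad\alpha\sqrt{p_+^2-\gamma^2}=\arccos(-\gamma/p_+). \]
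The first identity gives $p_-\to0$, and then $p_-\sim2\gamma\re^{-\alpha\gamma}$. The second shows that $p_+^2-\gamma^2$ is bounded, and then that it tends to $\pi^2/\alpha^2$.
\qed

\section{Classification of tails: proof of Theorem \ref{class}}
\label{prf2}

\subsection{Overview}

Throughout this section the jumps are bounded, (A4) holds, and $\bx$ is a fixed free point. Constants may depend on $\bx$ and on the walk, unless we say otherwise. Fix $0<q<p_-$ and $q'>p_+$, and write
\[ N(R):=\Pr_\bx[\sigma_R<\tau],\qquad S(R):=\Pr_\bx[\sigma_R<\tau,\ \tau>R^2]. \]
The proof of Theorem \ref{sharp}, with Lemmas \ref{upper} and \ref{lower}, shows that $S(R)\geq cR^{-q'}$ for $R\geq1$, and that
\begin{equation}
\label{reach}
\Pr_\by[\sigma_R<\tau]\leq C(\|\by\|/R)^q\qquad(\by\in\D,\ R>0).
\end{equation}
By the strong Markov property at $\sigma_R$,
\begin{equation}
\label{Nup}
N(R')\leq C(R/R')^qN(R)\qquad(1\leq R\leq R').
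\end{equation}

The matching lower bound is harder, because a walk that has survived until $\sigma_R$ might be close to the boundary. In Section \ref{sec:key} we show that, with conditional probability bounded below, it has passed well inside the cone at that scale. This gives part (i). For part (ii) we alternate between two nearly extremal walks on successive annuli.

\subsection{Key estimate}
\label{sec:key}

Let $Q:=q'+1$, and take $G$ and $\Gamma$ from Lemma \ref{lyap}(c). They depend only on $\K$, $\Theta$ and $q'$. For $\ell\geq2$, let $I_\ell(R)$ be the $\Pr_\bx$-probability that, before time $\tau$, the walk visits the set
\[ \{\by\in\Gamma:\ell^{-Q/q}R\leq\|\by\|\leq2\ell R\}. \]

\begin{lemma}
\label{key}
There is $C$ such that
\begin{equation}
\label{Nlow}
N(R)\leq C(R'/R)^{q'}S(R')\qquad(1\leq R\leq R').
\end{equation}
Moreover, there are $\ell\geq2$ and $c>0$ such that $I_\ell(R)\geq cN(R)$ for all large $R$.
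\end{lemma}
\proof
We first show that there is $C_1$, independent of $\ell$, such that
\begin{equation}
\label{layer}
N(\ell R)\leq I_\ell(R)+C_1\ell^{-Q}N(R)\qquad\text{for }R\geq R_0(\ell).
\end{equation}
Restart the walk at $\sigma_R$, on the event $\{\sigma_R<\tau\}$. For large $R$ its norm is then at most $2R$. Let $\zeta$ be the first multiple of $m$ at which the restarted walk has left $\D$, or is in $\Gamma$, or has norm outside $[\ell^{-Q/q}R,\ell R/2)$. If $\sigma_{\ell R}<\tau$ and $R$ is large, then $\zeta\leq\sigma_{\ell R}$, so the walk is still alive at time $\zeta$. There are three cases.

The first is $\|\xi_\zeta\|\geq\ell R/2$. By Lemmas \ref{lyap}(c) and \ref{taylor}(ii), $G(\xi_{nm})\1_{\{\tau>nm\}}$ is a supermartingale until $\zeta$. So this case has conditional probability at most $C\ell^{-Q}$. The second is $\|\xi_\zeta\|<\ell^{-Q/q}R$. By (\ref{reach}), the walk then reaches norm $\ell R$ before $\tau$ with probability at most $C\ell^{-Q}$. In the remaining case, $\xi_\zeta$ lies in the set defining $I_\ell(R)$. This proves (\ref{layer}).

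Fix $\ell$ with $C_1\ell^{-Q}\leq\frac12\ell^{-q'}$. Take $V$ from Lemma \ref{lyap}(b), with $F=F^-$, degree $q'$ and $\Gamma_0=\Gamma$. Then $V(\by)\geq c\|\by\|^{q'}$ on $\Gamma$. Apply Lemma \ref{lower}(ii) at the first visit to the set defining $I_\ell(R)$. After increasing $R_0$ if necessary, we get
\[ S(R')\geq c(R/R')^{q'}I_\ell(R)\qquad(R\geq R_0,\ R'\geq2\ell R). \]
Fix $R'\geq1$, and put $n(R):=R^{q'}N(R)$ and $B:=(R')^{q'}S(R')$. Since $B\geq c$, we have $n(R)\leq CB$ for $R\leq\ell R_0$. By (\ref{layer}),
\[ n(\ell R)\leq CB+\tfrac12n(R)\qquad(R_0\leq R\leq R'/(2\ell)). \]
By induction, $n(R)\leq2CB$ for all $R\leq R'/2$. As $N$ is non-increasing, (\ref{Nlow}) follows.

Finally, (\ref{Nlow}) gives $N(\ell R)\geq c\ell^{-q'}N(R)$ for every $\ell\geq2$, with $c$ independent of $\ell$. Substituting in (\ref{layer}),
\[ I_\ell(R)\geq(c\ell^{-q'}-C_1\ell^{-q'-1})N(R)\qquad(R\geq R_0(\ell)). \]
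Now choose $\ell$ afresh, so that the bracket is positive.
\qed

\subsection{Proof of Theorem \ref{class}(i)}

Taking $R'=R$ in (\ref{Nlow}) gives $N(R)\leq C\Pr_\bx[\tau>R^2]$. We prove the reverse inequality. By Theorem \ref{sharp}(i), there is $C$ such that $\Pr_\by[\tau>C\rho^2]\leq1/2$ whenever $\|\by\|<\rho$. By the Markov property,
\begin{equation}
\label{exp}
\Pr_\by[\tau\wedge\sigma_\rho>s\rho^2]\leq C\re^{-cs}\qquad(\by\in\D,\ \rho\geq1,\ s\geq0).
\end{equation}

Put $\rho_j:=2^{-j}R$, and let $j_0$ be the largest $j$ with $\rho_j\geq1$. Then $\sigma_{\rho_{j_0+1}}=0$. On $\{\tau\leq\sigma_R\}$,
\[ \tau=\sum_{j=0}^{j_0}\big(\tau\wedge\sigma_{\rho_j}-\tau\wedge\sigma_{\rho_{j+1}}\big). \]
If also $\tau>R^2$, then for some $j$ the $j$th term exceeds $2^{-j-1}R^2=2^{j-1}\rho_j^2$, and in particular $\sigma_{\rho_{j+1}}<\tau$. By (\ref{Nlow}), $N(\rho_{j+1})\leq C2^{jq'}N(R)$. So (\ref{exp}), applied at time $\sigma_{\rho_{j+1}}$, gives
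\[ \Pr_\bx[\tau>R^2]\leq N(R)+CN(R)\sum_{j\geq0}2^{jq'}\exp(-c2^j)\leq CN(R). \]
Thus $\Pr_\bx[\tau>R^2]$ and $N(R)$ are comparable, and (\ref{ratio}) follows from (\ref{Nup}) and (\ref{Nlow}).

Let $\Phi_0(u):=-\log\Pr_\bx[\tau>\re^u]$. Since $q$ and $q'$ in (\ref{ratio}) are arbitrary, the average slope of $\Phi_0$ on $[n^2,(n+1)^2]$ is within $o(1)$ of the interval $[p_-/2,p_+/2]$. Let $\Phi$ be continuous and piecewise linear, with slope on $[n^2,(n+1)^2]$ equal to the nearest point of that interval. Then $\Phi(n^2)-\Phi_0(n^2)=o(n^2)$, and (\ref{profile}) follows by monotonicity.
\qed

\subsection{Proof of Theorem \ref{class}(ii)}

We first realize prescribed coefficients by a lattice walk. The matrix decomposition used here goes back to Motzkin and Wasow \cite{mw}.

\begin{lemma}
\label{build}
There are $b$ and $r_0$, depending only on $\Theta$, with the following property. For any choice of $(\bv(\by),\ba(\by))\in\Theta(\hat\by)$, for $\by\in\Z^d$ with $\|\by\|\geq r_0$, there is a walk on $\Z^d$ with jumps bounded by $b$, satisfying (A1) with $k=n_0=1$, such that
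\[ \|\by\|\mu(\by)=\bv(\by),\qquad\M_1(\by)=\ba(\by)\qquad(\|\by\|\geq r_0). \]
\end{lemma}
\proof
Choose $\delta\in(0,1/(2d))$ so that $\ba-\delta\I$ is positive definite for every $\ba$ occurring in $\Theta$. The convex cone generated by the matrices $\bz\bz^\top$, $\bz\in\Z^d$, is dense in the positive semidefinite matrices, so it contains all positive definite ones. By compactness there is a finite set $E\subseteq\Z^d\setminus\{\0\}$ such that each $\ba-\delta\I$ equals $\sum_{\bz\in E}w_\bz\bz\bz^\top$ for some $w_\bz\geq0$. Replacing $E$ by a large multiple of itself, we may assume that $\sum w_\bz\leq1/2$.

From $\by$, jump by $\pm\bz$ with probability $w_\bz/2$ each, and by $\pm\be_i$ with additional probability $(\delta\pm v_i(\by)/\|\by\|)/2$. Otherwise stay at $\by$. The probabilities for $\pm\be_i$ are at least $\delta/4$ if $r_0$ is large. For $\|\by\|<r_0$ use the jumps of simple random walk.
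\qed

\noindent
{\bf Proof of Theorem \ref{class}(ii).}
Fix $q$, $q'$, $Q$ and $\Gamma$ as above; they do not depend on the walk.

\emph{Two nearly extremal rules.} Let $\eps\in(0,p_-)$, and let $p$ be $p_-$ or $p_+$. Apply Lemma \ref{lyap}, with $F=F^+$ or $F=F^-$ respectively, to get $U$ of degree $p-\eps$ and $V$ of degree $p+\eps$, with $V>0$ on $\Gamma$. At each $\by\in\K$ choose $(\bv,\ba)\in\Theta(\hat\by)$ as follows. In the first case it attains the maximum in $F^+V(\by)$, and in the second the minimum in $F^-U(\by)$. In both cases,
\[ \L_{\bv,\ba}U\leq FU<0<FV\leq\L_{\bv,\ba}V. \]
Call this choice the \emph{$(p,\eps)$-rule}.

Since the jumps in Lemma \ref{build} are bounded by $b$, the errors in Taylor's formula are uniform over all such walks. So there is a constant $K_\eps\geq2$, not depending on the walk, with the following properties for both values of $p$.
\begin{itemize}
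\item At any site $\by\in\D$ with $\|\by\|\geq K_\eps$ where the rule is used, $\PP U(\by)\leq U(\by)$. If $V(\by)>0$, then (\ref{sub}) holds there for $V_+$.
\item $K_\eps^{-1}\leq U(\by)/\|\by\|^{p-\eps}\leq K_\eps$ on $\K$.
\item If $\by\in\Gamma$ and $\|\by\|\geq K_\eps\rho$, then $V(\by)\geq\rho^{p+\eps}$ and $V(\by)\geq2\max_{B_\rho(\0)}V_+$.
\item Lemma \ref{lower}(i) applies to $V_+$ for every $A_0\geq K_\eps$, with $c\geq K_\eps^{-1}$.
\end{itemize}

\emph{The walk.} Let $\eps_n\to0$ so slowly that $K_{\eps_n}\leq n$ for all large $n$. Choose $p_n\in\{p_-,p_+\}$ recursively, taking $p_n=p_+$ exactly when $\sum_{j<n}(2j+1)p_j<\Phi(2n^2)$. The slopes of $u\mapsto\Phi(2u)$ lie in $[p_-,p_+]$, so by induction
\begin{equation}
\label{greedy}
\sum_{j<n}(2j+1)p_j=\Phi(2n^2)+O(n).
\end{equation}
Put $R_n:=\re^{n^2}$. In Lemma \ref{build}, use the $(p_n,\eps_n)$-rule at the sites of $\K$ with $R_n\leq\|\by\|<R_{n+1}$, and any admissible choice elsewhere. The resulting walk satisfies the hypotheses of part (i), so (\ref{reach}) and Lemma \ref{key} apply to it. We claim that, for each free $\bx$,
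\begin{equation}
\label{block}
\log N(R_{n+1})-\log N(R_n)=-(2n+1)p_n+o(n).
\end{equation}
Let $n$ be large, and write $\rho=R_n$, $\rho'=R_{n+1}=\re^{2n+1}\rho$, $p=p_n$, $\eps=\eps_n$ and $K=K_\eps\leq n$.

\emph{Upper bound in (\ref{block}).} By (\ref{reach}) there is $\lambda\geq1$, independent of $n$, such that $\Pr_\bz[\sigma_{\lambda\rho}<\tau]\leq1/2$ whenever $\|\bz\|<\rho$. Let
\[ \varpi:=\max\{\Pr_\by[\sigma_{\rho'}<\tau]:\by\in\D\cap\Z^d,\ \|\by\|\leq2\lambda\rho\}. \]
From a point of norm less than $\rho$, the walk reaches norm $\rho'$ before $\tau$ with probability at most $\varpi/2$. As long as its norm stays in $[\rho,\rho')$, the process $U(\xi_t)\1_{\{\tau>t\}}$ is a supermartingale. Stopping when the norm leaves this interval gives
\[ \varpi\leq K^2(2\lambda\rho/\rho')^{p-\eps}+\varpi/2. \]
Hence $N(\rho')\leq\varpi N(\rho)\leq Cn^2(\rho/\rho')^{p-\eps}N(\rho)$.

\emph{Lower bound in (\ref{block}).} Apply the second part of Lemma \ref{key} with $R=\ell^{Q/q}K\rho$. By (\ref{Nlow}), $N(R)\geq cK^{-q'}N(\rho)$. So with probability at least $cn^{-q'}N(\rho)$ the walk visits, before $\tau$, a point $\by\in\Gamma$ with $K\rho\leq\|\by\|\leq CK\rho\leq\rho'$. Lemma \ref{lower}(i), with $A_0=\rho$, gives $\Pr_\by[\sigma_{\rho'}<\tau]\geq K^{-1}(\rho/\rho')^{p+\eps}$. Hence
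\[ N(\rho')\geq cn^{-q'-1}(\rho/\rho')^{p+\eps}N(\rho). \]
This proves (\ref{block}).

Summing (\ref{block}) and using (\ref{greedy}), we obtain $-\log N(R_n)=\Phi(2n^2)+o(n^2)$. Since $N$ is monotone and $\Phi$ is Lipschitz, $-\log N(R)=\Phi(2\log R)+o(\log R)$ as $R\to\infty$. By part (i), $\Pr_\bx[\tau>t]$ is comparable to $N(\sqrt t)$, and (\ref{profile}) follows.
\qed

\end{document}
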